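\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{intromain}{Theorem \ref{theorem:main}}
\newtheorem*{introexp}{Theorem \ref{theorem:expansion}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\AL}{\mathcal{A}_\Lambda}
\newcommand{\vAL}{\vec{\mathcal{A}}_\Lambda}
\newcommand{\vALmin}{\vec{\mathcal{A}}_\Lambda^{\min}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Ramsey Property for $\Lambda$-Ultrametric Spaces]{A Direct Proof of the Ramsey Property for Lifts of $\Lambda$-Ultrametric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunfeld proved that, for a finite distributive lattice $\Lambda$, every well-equipped lift of the class of finite $\Lambda$-ultrametric spaces is a Ramsey class. We derive this from a single application of the classical finite Ramsey theorem. The witness is an explicit structure on a grid $[N]^m$, where $m$ is the number of orders in the language and $N$ is an ordinary Ramsey number. The same grid witnesses the expansion property for the minimal lift.
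\end{abstract}

\maketitle

\section{Introduction}

In \cite{Braun}, Braunfeld used metric spaces with distances in a finite distributive lattice $\Lambda$ to build homogeneous structures with a prescribed lattice of equivalence relations. In \cite{Ram}, he studied the \textit{well-equipped lifts} of the class of such spaces, obtained by adding partial orders, called \textit{subquotient orders}, on the quotients by meet-irreducible elements. Braunfeld and Simon \cite{BS} later showed that, up to interdefinability, these lifts account for the homogeneous structures in a language of finitely many linear orders. In this paper, we give a short proof of the main theorem of \cite{Ram}.

\begin{intromain}[Main Theorem]
For every finite distributive lattice $\Lambda$, every well-equipped lift $\vAL$ of the class $\AL$ of finite $\Lambda$-ultrametric spaces is a Ramsey class.
\end{intromain}

The construction also gives the other combinatorial input to the computation of the universal minimal flow in \cite{Ram}.

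\begin{introexp}
The minimal lift $\vALmin$ has the expansion property relative to $\AL$.
\end{introexp}

The proof in \cite{Ram}, also presented in \cite[Chapter 8]{Thesis}, rests on the Ne\v{s}et\v{r}il--R\"odl theorem and the multi-amalgamation theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}, and so on the partite construction. It passes to an auxiliary class with a binary closure operation, checks strong amalgamation and a completion property there, and returns by way of a reinterpretation of the order. The later treatment of $\Lambda$-ultrametric spaces as semigroup-valued metric spaces, due to Hubi\v{c}ka, Kone\v{c}n\'y, and Ne\v{s}et\v{r}il (see \cite{Kon}), also depends on \cite{HN}. We know of no earlier proof of the full theorem that avoids this machinery. Direct arguments were available for special cases, such as convexly ordered ultrametric spaces \cite{UM} and sets with several linear orders \cite{Sok, Bod, SZ}.

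The only result our proof quotes is Ramsey's theorem. Given a structure $A$ with $m$ subquotient orders, we line up the $m$ corresponding quotients to form one linear order $A^*$. An increasing map $A^* \to [N]$ labels each class by a number, and recording the labels of the $m$ classes containing a point embeds $A$ in a fixed structure on $[N]^m$. These embeddings are compatible with passing to substructures, so the problem of coloring copies of $A$ reduces to that of coloring $|A^*|$-element subsets of $[N]$. Since nothing is amalgamated, the closure operation never appears.

The individual ingredients have precedents. The metric on $[N]^m$ comes from Birkhoff's representation of distributive lattices \cite{Bir}, and its equivalence relations are of the kind found in poset block structures \cite{BPRS}. Embedding a structure in a grid, with a coordinate for each of several linear orders, is a method from the Ramsey theory of partial orders \cite{PTW, Fou}. The version of Solecki and Zhao \cite{SZ} is the closest to ours. Lemma \ref{lemma:extend} is an explicit form of \cite[Corollary 3.10]{Ram}, which we prove from scratch, and the idea of placing ordered quotients one after another occurs in \cite[Definition 5.1]{Ram}, following \cite{HN}. Finally, our passage from subsets to substructures is a pre-adjunction in the sense of Ma\v{s}ulovi\'c \cite{Mas}. What is added here is the observation that, once the grid is used as the target, all structure on the quotients other than the linear order can be forgotten.

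\section{Ramsey Classes}

We write $[N] = \{1, \dots, N\}$. Orders on structures are strict, and \textit{increasing} means strictly increasing. A \textit{copy} of $A$ in $C$ is the image of an embedding $A \to C$. The notation $C \to (B)^A_r$ means that whenever the copies of $A$ in $C$ are colored with $r$ colors, there is a copy of $B$ in $C$ within which all copies of $A$ have the same color. A class $\mathcal K$ of finite structures is a \textit{Ramsey class} if for all $A, B \in \mathcal K$ and $r \geq 1$, some $C \in \mathcal K$ satisfies $C \to (B)^A_r$.

\begin{theorem}[Ramsey \cite{Ramsey}] \label{theorem:ramsey}
For all $k, \ell \geq 0$ and $r \geq 1$, there is a positive integer $N = R(k, \ell, r)$ such that for every $r$-coloring of the $k$-element subsets of $[N]$, there is an $\ell$-element set $Y \subseteq [N]$ whose $k$-element subsets all have the same color.
\end{theorem}

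\section{$\Lambda$-Ultrametric Spaces and Subquotient Orders}

Fix a finite distributive lattice $\Lambda$, with least element $\zero$ and greatest element $\one$. An element $E$ is \textit{meet-irreducible} if $E = \bigwedge S$ implies $E \in S$, for every $S \subseteq \Lambda$. In particular, $\one = \bigwedge \emptyset$ is not meet-irreducible. The next three definitions are those of \cite{Braun, Ram}.

\begin{definition}
A \textit{$\Lambda$-ultrametric space} is a set $A$ with a symmetric map $d \colon A^2 \to \Lambda$ such that $d(x,y) = \zero$ iff $x = y$, and $d(x,z) \leq d(x,y) \vee d(y,z)$. The class of finite such spaces is denoted $\AL$.
\end{definition}

For $E \in \Lambda$, the condition $d(x,y) \leq E$ defines an equivalence relation on $A$. We write $x/E$ for the class of $x$, and $A/E$ for the quotient.

\begin{definition}
For $E \leq F$ in $\Lambda$, a \textit{subquotient order from $E$ to $F$} is a partial order on $A/E$ under which distinct classes are comparable exactly when they are contained in a common $F$-class.
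\end{definition}

We also regard a subquotient order as a relation on points. Then $x$ and $y$ are comparable iff $d(x,y) \leq F$ and $d(x,y) \not\leq E$.

\begin{definition}
Let $E_i < F_i$, for $i \in [m]$, be elements of $\Lambda$ such that $\{E_1, \dots, E_m\}$ is the set of all meet-irreducibles, repetitions being allowed. The associated \textit{well-equipped lift} $\vAL$ is the class of all structures $(A, d, <_1, \dots, <_m)$ such that $(A,d) \in \AL$ and each $<_i$ is a subquotient order from $E_i$ to $F_i$. Embeddings are the distance-preserving maps that preserve and reflect each $<_i$.
\end{definition}

The definition in \cite{Ram} also permits subquotient orders from an element to itself. These are empty relations, so we lose nothing by omitting them.

We now fix a well-equipped lift, with its orders numbered so that
\begin{equation} \label{eq:numbering}
E_j > E_i \implies j < i.
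\end{equation}
For $\lambda \in \Lambda$, let $I(\lambda) = \{ j \in [m] : \lambda \leq E_j \}$. We use two standard facts about lattices.
\begin{enumerate}
\item[(L1)] $\mu \leq \lambda$ iff $\mu \leq E_j$ for all $j \in I(\lambda)$.
\item[(L2)] If $S \subseteq \Lambda$ and $\bigwedge S \leq E_j$, then $\mu \leq E_j$ for some $\mu \in S$.
\end{enumerate}
The first holds because, by downward induction, every $\lambda$ is a meet of meet-irreducibles. For the second, distributivity gives $E_j = \bigwedge_{\mu \in S} (\mu \vee E_j)$, and so $E_j = \mu \vee E_j$ for some $\mu \in S$.

\begin{lemma} \label{lemma:first}
Let $A \in \vAL$ and $x, y \in A$, and suppose $d(x,y) \not\leq \lambda$. Then $x/E_j \neq y/E_j$ for some $j \in I(\lambda)$, and for the least such $j$, the points $x$ and $y$ are $<_j$-comparable.
\end{lemma}

\begin{proof}
Such a $j$ exists by (L1); take the least. If $k \in I(F_j)$, then $E_k \geq F_j > E_j \geq \lambda$, so $k \in I(\lambda)$ and $k < j$ by \eqref{eq:numbering}. Minimality then gives $d(x,y) \leq E_k$. Thus $d(x,y) \leq F_j$ by (L1), while $d(x,y) \not\leq E_j$.
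\end{proof}

\section{The Structures $C_N$}

In this section we define the structures that will witness the Ramsey property. For $u, v \in [N]^m$, say that $u$ and $v$ \textit{agree on} $J \subseteq [m]$ if $u_j = v_j$ for all $j \in J$, and set
\[ d(u,v) = \bigwedge \{ \mu \in \Lambda : u \text{ and } v \text{ agree on } I(\mu) \}. \]

\begin{lemma}
The map $d$ makes $[N]^m$ a $\Lambda$-ultrametric space, in which
\begin{equation} \label{eq:grid}
d(u,v) \leq \lambda \iff u \text{ and } v \text{ agree on } I(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The implication from right to left is immediate. Suppose $d(u,v) \leq \lambda$ and $j \in I(\lambda)$. By (L2), there is a $\mu \leq E_j$ such that $u$ and $v$ agree on $I(\mu)$, and so $u_j = v_j$. This proves \eqref{eq:grid}.

Clearly $d$ is symmetric. Taking $\lambda = \zero$ in \eqref{eq:grid} shows that $d(u,v) = \zero$ iff $u = v$. Since agreement on $I(\lambda)$ is transitive, taking $\lambda = d(u,v) \vee d(v,w)$ gives the triangle inequality.
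\end{proof}

As $i \in I(E_i)$, the $i$th coordinate is constant on each $E_i$-class.

\begin{definition}
Let $C_N \in \vAL$ be the expansion of $([N]^m, d)$ in which $<_i$ orders the $E_i$-classes inside each $F_i$-class by their $i$th coordinate, with ties broken by an arbitrary fixed linear order.
\end{definition}

\begin{lemma} \label{lemma:embed}
Let $A \in \vAL$. For each $i \in [m]$, let $f_i \colon A/E_i \to [N]$ be such that $x <_i y$ implies $f_i(x/E_i) < f_i(y/E_i)$. Then
\[ \widehat f(x) = \big(f_1(x/E_1), \dots, f_m(x/E_m)\big) \]
defines an embedding $\widehat f \colon A \to C_N$.
\end{lemma}

\begin{proof}
Let $x, y \in A$ have images $u, v$, and let $\lambda \in \Lambda$. If $d(x,y) \leq \lambda$, then $x/E_j = y/E_j$ for all $j \in I(\lambda)$, so $u$ and $v$ agree on $I(\lambda)$. Otherwise, Lemma \ref{lemma:first} gives a $j \in I(\lambda)$ such that $x$ and $y$ are $<_j$-comparable, and then $u_j \neq v_j$. By \eqref{eq:grid}, it follows that $d(u,v) = d(x,y)$. In particular, $\widehat f$ is injective.

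Since comparability depends only on distance, $u, v$ are $<_i$-comparable iff $x, y$ are. In that case, say with $x <_i y$, we have $u_i < v_i$, and so $u <_i v$.
\end{proof}

\section{Transfer}

We next attach a linear order to each member of $\vAL$, in a way that respects embeddings.

\begin{lemma} \label{lemma:extend}
Let $i \in [m]$. One can assign to each $A \in \vAL$ a linear order $\prec_i$ on $A/E_i$ extending $<_i$, so that every embedding $A \to B$ induces an increasing map $(A/E_i, \prec_i) \to (B/E_i, \prec_i)$.
\end{lemma}

\begin{proof}
Let $J = I(F_i) \cup \{i\}$. By \eqref{eq:numbering}, $i$ is the largest element of $J$. As $E_j \geq E_i$ for all $j \in J$, the map $x/E_i \mapsto (x/E_j)_{j \in J}$ is well-defined, and it is injective since $i \in J$. For each $j \in J$, extend $<_j$ arbitrarily to a linear order on $A/E_j$. Let $\prec_i$ be the pullback of the resulting lexicographic order on $\prod_{j \in J} A/E_j$.

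Suppose $x/E_i \neq y/E_i$, and let $j \in J$ be least with $x/E_j \neq y/E_j$. If $d(x,y) \leq F_i$, then $j = i$, and $x, y$ are $<_i$-comparable. Otherwise, $x, y$ are $<_j$-comparable by Lemma \ref{lemma:first} with $\lambda = F_i$. In both cases the arbitrary extensions play no role, and
\[ x/E_i \prec_i y/E_i \iff x <_j y. \]
The first case shows that $\prec_i$ extends $<_i$. Since $j$ is determined by $d(x,y)$, the displayed equivalence shows that embeddings preserve $\prec_i$.
\end{proof}

\begin{definition}
For $A \in \vAL$, let $A^* = \{ (i, x/E_i) : i \in [m],\ x \in A \}$, linearly ordered first by $i$ and then by $\prec_i$. For an embedding $e \colon A \to B$, define $e^* \colon A^* \to B^*$ by $e^*(i, x/E_i) = (i, e(x)/E_i)$.
\end{definition}

By Lemma \ref{lemma:extend}, $e^*$ is increasing. If $f \colon A^* \to [N]$ is increasing, then since $\prec_i$ extends $<_i$, the maps $f_i = f(i, \cdot)$ satisfy the hypothesis of Lemma \ref{lemma:embed}, and we obtain an embedding $\widehat f \colon A \to C_N$. For any embedding $e \colon A \to B$ and increasing $g \colon B^* \to [N]$, we have
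\begin{equation} \label{eq:transfer}
\widehat g \circ e = \widehat{g \circ e^*},
\end{equation}
because both sides send $x$ to the tuple with $i$th coordinate $g(i, e(x)/E_i)$.

\section{The Ramsey Theorem}

\begin{theorem} \label{theorem:main}
For every finite distributive lattice $\Lambda$, every well-equipped lift $\vAL$ of $\AL$ is a Ramsey class. More precisely, if $A, B \in \vAL$, $r \geq 1$, and $N = R(|A^*|, |B^*|, r)$, then $C_N \to (B)^A_r$.
\end{theorem}

\begin{proof}
Let $\chi$ be an $r$-coloring of the copies of $A$ in $C_N$. Each $|A^*|$-element set $X \subseteq [N]$ is the image of a unique increasing map $f \colon A^* \to [N]$, and we give $X$ the color $\chi(\widehat f(A))$. By Theorem \ref{theorem:ramsey}, there is a $|B^*|$-element set $Y \subseteq [N]$ whose $|A^*|$-element subsets all have one color $c$. Let $g \colon B^* \to [N]$ be the increasing map with image $Y$. Then $\widehat g(B)$ is a copy of $B$ in $C_N$.

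Any copy of $A$ in $\widehat g(B)$ is the image of $\widehat g \circ e$ for some embedding $e \colon A \to B$. By \eqref{eq:transfer}, this copy is $\widehat f(A)$ for the increasing map $f = g \circ e^*$. The image of $f$ lies in $Y$, so the copy has color $c$.
\end{proof}

The witness has $N^m$ points, and the parameters of the Ramsey number $N$ satisfy $|A^*| \leq m|A|$ and $|B^*| \leq m|B|$.

\section{The Expansion Property}

This section is not needed for the main theorem. We show that for the minimal lift, all expansions of the grid are isomorphic. When $\Lambda$ is a chain, this is Nguyen Van Th\'e's argument using convexly order-invariant spaces \cite{Mem}.

\begin{definition}
The \textit{minimal lift} $\vALmin$ is the well-equipped lift in which the $E_i$ are distinct and $F_i = \bigwedge \{\lambda \in \Lambda : \lambda > E_i\}$ is the unique cover of $E_i$.
\end{definition}

\begin{theorem} \label{theorem:expansion}
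The class $\vALmin$ has the expansion property relative to $\AL$. That is, for every $A_0 \in \AL$ there is a $B_0 \in \AL$ such that every expansion of $A_0$ in $\vALmin$ embeds into every expansion of $B_0$ in $\vALmin$.
\end{theorem}

\begin{proof}
Take a positive integer $N \geq |A_0|$, and let $B_0 = ([N]^m, d)$. Call $D \in \vALmin$ \textit{narrow} if, for every $i$, each $F_i$-class of $D$ contains at most $N$ of the $E_i$-classes. A narrow structure embeds into $C_N$: apply Lemma \ref{lemma:embed}, with $f_i$ giving the position of an $E_i$-class in the $<_i$-ordering of its $F_i$-class.

Every expansion of $A_0$ is narrow. So is every expansion $B$ of $B_0$, by \eqref{eq:grid} and the equality $I(F_i) = I(E_i) \setminus \{i\}$. As $|B| = |C_N|$, the resulting embedding $B \to C_N$ is an isomorphism. Hence every expansion of $A_0$ embeds into $B$.
\end{proof}

Theorems \ref{theorem:main} and \ref{theorem:expansion} are the two facts from which \cite[Section 7]{Ram} obtains, by means of \cite{NVT}, the universal minimal flow of the automorphism group of the generic $\Lambda$-ultrametric space.

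\end{document}
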